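\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

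\title[One toric morphism in bounded codimension]
{Resolving singularities with one toric morphism in bounded codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a reduced equidimensional germ of dimension $n$ and embedding dimension $e$, over an algebraically closed field of characteristic zero. An embedding of $X$ in an affine space is \emph{torific} if one toric modification of that space resolves $X$. We prove that $X$ has a torific embedding in dimension less than $e+7n/2$, however complicated its resolutions are, and that the modification may be chosen to leave the smooth locus of $X$ unchanged. For $n\leq 7$, dimension $e+2n-1$ is enough. Conversely, for all $e>n\geq 1$ we construct isolated complete intersection singularities which have no torific embedding in dimension less than $e+2n-1$. The bound on the dimension holds also in positive characteristic when $n\leq 3$. As an application, the dual tree of an arborescent surface singularity and its valuative partial order may be read from the orders of $e+3$ functions.
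\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Goldin and Teissier showed in \cite{GT} that a plane branch with $g$ characteristic exponents may be re-embedded in $\C^{g+1}$ in such a way that a single toric modification resolves it. Teissier then asked the following question in \cite[Section 5]{T04} (see also \cite{FGM, T23}):

\begin{quotation}
{\em Can every reduced equidimensional germ $X$ be embedded in an affine space $\A^N$ so that, for some toric modification of $\A^N$ with smooth source, the strict transform of $X$ is smooth and transversal to the orbits?}
\end{quotation}

Such an embedding is called \emph{torific}. Explicit ones are known for sandwiched surface singularities \cite{LR}, irreducible quasi-ordinary hypersurfaces \cite{GP}, reduced curves \cite{FGM} and splice type surface singularities \cite{CPS}. Tevelev \cite{Tev} proved that every embedded resolution of a projective variety is induced by a toric morphism after a Veronese re-embedding. His theorem may be read as a positive answer to the question in characteristic zero (see the introduction of \cite{LMS}).

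In Tevelev's construction the number of coordinates grows with the number of exceptional divisors. In those of \cite{GT, GP} it grows with the number of characteristic exponents. To our knowledge, no bound independent of the resolution was known, even for surfaces in $\C^3$. A related question about splice type singularities is raised in \cite[Question 7.13]{CPS}.

\medskip
We came to this problem from the paper \cite{GGP} of Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu. They consider the normal surface singularities whose dual graphs are trees, which they call \emph{arborescent}. They recover these trees from intersection numbers of branches, and also from the order relation between divisorial valuations, which they test on functions with prescribed exceptional transforms. A torific embedding is a finite family of functions which determines the whole resolution, in any dimension. \emph{We ask how many functions are needed.}

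It turns out that the answer does not depend on the complexity of the singularity. We prove (see Theorem \ref{thm:main}):

\begin{quotation}
{\em Let $X$ be a singular germ of dimension $n$ and embedding dimension $e$, in characteristic zero. Then $X$ has a torific embedding in $\A^{e+\kappa(n)}$, where $\kappa(n)<7n/2$ for all $n$, and $\kappa(n)=2n-1$ for $n\leq 7$. The toric modification may be chosen to be an isomorphism outside a coordinate subspace which meets $X$ exactly along its singular locus.}
\end{quotation}

The germ may be formal, analytic or algebraic, and its singularity need not be isolated. The same bound on the dimension holds in every characteristic when $n\leq 3$. In the opposite direction, we prove (see Theorem \ref{thm:lower}):

\begin{quotation}
{\em In characteristic zero, for all $e>n\geq 1$, there is an isolated complete intersection singularity of dimension $n$ and embedding dimension $e$ which has no torific embedding in $\A^N$ for $N<e+2n-1$.}
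\end{quotation}

Therefore, \emph{the number of functions to be added in the worst case is exactly $2n-1$ for $n\leq 7$, and lies between $2n-1$ and $7n/2$ for all $n$}. For instance, every surface singularity in $\C^3$ is resolved by one toric morphism of $\C^6$, and $6$ cannot be replaced by $5$.

For the singularities studied in \cite{GGP} one gets more (see Corollaries \ref{cor:arb} and \ref{cor:order}):

\begin{quotation}
{\em Every good resolution of an arborescent singularity which makes the maximal ideal invertible is induced by a toric modification of $\C^{e+3}$. Two of the coordinates are enough to determine the valuative partial order on its dual tree. In particular, every plane curve singularity has an embedded resolution induced by a toric modification of $\C^5$.}
\end{quotation}

\medskip
Our construction starts from a resolution and adds general very ample divisors to its exceptional divisor. This idea is due to Luxton and Qu \cite{LQ} and to Tevelev \cite{Tev}, who use a criterion of Hacking, Keel and Tevelev \cite{HKT}. Tevelev adds separate divisors for each exceptional component. Here a few functions must serve all the components at once. A dimension count, of the kind used for Whitney's embedding theorem, shows that $2n-1$ functions separate points and tangent vectors. The main difficulty is arithmetic: their orders of vanishing must span a \emph{regular} fan. We reduce this to the existence of a linear code of length $n+r$, dimension $n$ and minimum distance $n+1$ over every prime field, $r$ being the number of new functions. Similar conditions occur in toric topology, in the study of Buchstaber invariants \cite{FM}. The range $n\leq 7$ is the one reached with the binary Golay code.

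The lower bound comes from a divisorial valuation on which all minimal generators of the maximal ideal take even values. With too few functions, the corresponding divisor would have positive self-intersection in a toric variety, while being disjoint from one of its translates.

Two limitations should be mentioned. We do not determine the exact bound for $n\geq 8$. And we use resolution of singularities as an input, so we do not advance Teissier's program of proving resolution by toric methods. However, the passage from a resolution to a torific embedding (Theorem \ref{thm:constr}) is independent of the characteristic.

\medskip
Section \ref{sec:rem} fixes the vocabulary and describes the resolutions from which we start. Section \ref{sec:codes} contains the arithmetic ingredients. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. In Section \ref{sec:val} we return to valuations and dual trees. Section \ref{sec:open} lists some open problems.

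\section{A reminder on toric modifications and resolutions}
\label{sec:rem}

In this section we define \emph{torific embeddings} and \emph{prepared resolutions}, and we deduce the existence of the latter from known theorems.

\subsection{Torific embeddings}

We fix an algebraically closed field $\kk$. A {\bf germ} is a scheme $X=\operatorname{Spec}R$, where $R$ is a reduced equidimensional excellent local $\kk$-algebra with residue field $\kk$ and of dimension $n\geq 1$. This includes formal, complex analytic and algebraic germs. We denote by $\fm$ the maximal ideal, by $O$ the closed point and by $e=\dim_\kk\fm/\fm^2\geq n$ the embedding dimension.

Let $u=(u_1,\dots,u_N)$ be a system of generators of $\fm$, none of which is a zero divisor. It defines a morphism $X\to\A^N$, which is an embedding of formal germs. We write $u^m=\prod_i u_i^{m_i}$ for $m\in\Z^N$. A fan is {\bf regular} if each of its cones is spanned by part of a basis of the lattice. A regular fan $\Sigma$ with support $\sigma_0=\R_{\geq0}^N$ defines a proper birational toric morphism $Z_\Sigma\to\A^N$ with smooth source.

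\begin{definition}
The {\bf strict transform} $X_\Sigma$ is the closure of $X^\circ=\{u_1\cdots u_N\neq0\}\subset X$ in $Z_\Sigma\times_{\A^N}X$. The fan $\Sigma$ {\bf resolves} $X$ if $X_\Sigma$ is regular and if, at each of its closed points, the local equations of the invariant prime divisors of $Z_\Sigma$ through that point are part of a regular system of parameters of $X_\Sigma$. If such a fan exists, $u$ is a {\bf torific embedding} of $X$ in $\A^N$.
\end{definition}

\begin{lemma}\label{lem:fan}
Every regular fan is a subfan of a complete regular fan. Every regular fan contained in $\sigma_0$ is a subfan of a regular fan with support $\sigma_0$.
\end{lemma}

\begin{proof}
Every fan is a subfan of a complete one \cite{S, EI}. In the second case, intersect the cones of this complete fan with the faces of $\sigma_0$. In both cases, conclude by taking a regular subdivision which keeps the cones that are already regular \cite[Theorem 11.1.9]{CLS}.
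\end{proof}

\subsection{Prepared resolutions}

A reduced divisor on a regular scheme is {\bf snc} if, at each point, the equations of its components through that point are part of a regular system of parameters. If $Y\to X$ is proper, every point of $Y$ specializes to a closed point lying over $O$. Hence this condition need only be checked at such points.

\begin{definition}\label{def:prep}
A {\bf prepared resolution} of $X$ consists of a morphism $\pi:Y\to X$ and of generators $x_1,\dots,x_e$ of $\fm$, such that:
\begin{enumerate}
\item $Y$ is regular and $\pi$ is the blow-up of an ideal $\fa\subset\fm$ whose zero locus $B$ is nowhere dense;
\item $E=\pi^{-1}(B)=\bigcup_{v\in\cV}E_v$ is an snc divisor, and $\pi^{-1}(O)$ is the union of its components $E_v$ for $v$ in a subset $\cV_0\subset\cV$;
\item $\dv(x_i)=\sum_v z_{vi}E_v+H_i$ on $Y$, where each $H_i$ is a regular divisor, possibly empty or disconnected, and $E+H_1+\dots+H_e$ is snc.
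\end{enumerate}
It is {\bf colored} if there is a map $\cV\to\{1,\dots,n\}$ which gives different values to any two components of $E$ which meet.
\end{definition}

Note that $z_{vi}>0$ for all $v\in\cV_0$ and all $i$.

\begin{proposition}\label{prop:prep}
If $\operatorname{char}\kk=0$ and $X$ is singular, then $X$ has a colored prepared resolution with $B=\Sing X$. If $n\leq3$, then $X$ has a colored prepared resolution in any characteristic.
\end{proposition}

\begin{proof}
We use two standard facts. First, a composition of blow-ups with centers over a closed set $B$ is the blow-up of an ideal whose zero locus lies in $B$ \cite[5.1.4]{RG}. Multiplying this ideal by one which becomes invertible does not change the blow-up.

Secondly, any snc divisor $E$ can be colored after \emph{barycentric subdivision}. One blows up the intersections of $n$ of its components, then the strict transforms of the intersections of $n-1$ components, and so on down to $2$. The divisors created from intersections of $c$ components are pairwise disjoint in the end, and they receive the color $c$. The strict transforms of the components of $E$ receive the color $1$.

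\step{Characteristic zero.} Let $\fb$ be the product of $\fm$ and of the ideal of $\Sing X$. By \cite{H, Tem12, Tem18}, there is a composition of blow-ups with centers over $\Sing X$, whose source is regular and on which $\fb$ becomes invertible with snc support. Then $\fm$ becomes invertible too. After barycentric subdivision we get a coloring and the conditions (1) and (2).

Take for the $x_i$ general linear combinations of generators of $\fm$. Then the $H_i$ move in a linear system without base points. Bertini's theorem, applied successively on the finitely many strata contained in $\pi^{-1}(O)$, gives (3).

\step{Dimension at most three.} A normal integral scheme of dimension at most three which is projective over $X$ has a projective resolution \cite[Corollary 3]{KW}; this rests on \cite{CP}. Apply it to the components of the normalized blow-up of $\fm$. We get a projective birational morphism $Y_1\to X$ with $Y_1$ regular and $\fm\cO_{Y_1}$ invertible. It is the blow-up of an ideal which contains a non-zero divisor $f$.

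Choose generators $x_i$ of $\fm$ which are not zero divisors, and put $B=\{fx_1\cdots x_e=0\}$. By \cite{CJS}, a reduced subscheme of dimension at most two of a regular excellent scheme becomes an snc divisor after blow-ups with regular centers lying over it. Apply this to the preimage of $B$ in $Y_1$, then subdivide barycentrically. The three conditions hold, with all the $H_i$ empty.
\end{proof}

\section{Generalities on codes and lattice points}
\label{sec:codes}

In this section we define and estimate the integer $\kappa(n)$. Then we explain how to pass from vectors over the prime fields to integral vectors. We denote by $\varepsilon_1,\dots,\varepsilon_r$ the canonical basis of $\Z^r$ or of $\F_\ell^r$.

\subsection{The integer $\kappa(n)$}

\begin{definition}\label{def:adm}
An integer $r\geq 2n-1$ is {\bf $n$-admissible} if, for every prime $\ell$, there are $b_1,\dots,b_n\in\F_\ell^r$ such that any $n$ of the vectors $b_1,\dots,b_n,\varepsilon_1,\dots,\varepsilon_r$ are linearly independent. We denote by $\kappa(n)$ the least $n$-admissible integer.
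\end{definition}

Recall that an $[s,n,\delta]$-code is an $n$-dimensional subspace of $\F_\ell^s$ whose non-zero elements have at least $\delta$ non-zero coordinates. Vectors $b_i$ as above exist if and only if an $[n+r,n,n+1]$-code exists. Indeed, the relations between the $n+r$ vectors form such a code. Conversely, one takes the columns of a parity check matrix and chooses $r$ of them as a basis. A shorter code may always be padded with zeros.

\begin{proposition}\label{prop:kappa}
One has $\kappa(n)=2n-1$ for $n\leq7$, and $\kappa(n)<7n/2$ for all $n$.
\end{proposition}

\begin{proof}
We use Varshamov's argument (see \cite[Chapter 1]{MS}). Choose the $b_i$ one after the other, avoiding the linear combinations of at most $n-1$ earlier vectors. This succeeds if
$$S_\ell:=\ell^{-r}\sum_{i=0}^{n-1}\binom{n+r-1}{i}(\ell-1)^i<1.$$
Since $2i<r$, each term decreases with $\ell\geq2$. Moreover, for $0<t\leq1$:
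\begin{equation}\label{eq:S}
S_\ell\leq\ell^{-r}\,t^{1-n}\,\bigl(1+(\ell-1)t\bigr)^{n+r-1}.
\end{equation}

\step{The general bound.} For $n=r=1$ one has $S_\ell=1/\ell$. For $n\geq2$, take $r=\lceil 7(n-1)/2\rceil$, so that $2n-1\leq r<7n/2$. With $t=2/7$, formula \eqref{eq:S} gives $S_2\leq(9/2)^{n-1}(9/14)^r$. This is less than $1$, because $(14/9)^7>(9/2)^2$.

\step{The case $n\leq7$ and $r=2n-1$.} With $t=1/8$ we get $S_5\leq\frac{3}{10}(27/25)^{n-1}<1$. This settles all $\ell\geq5$.

For $\ell=3$ and $n=1,\dots,6$, the numbers $3^rS_3$ are $1$, $9$, $99$, $1161$, $14067$, $173889$. Each is less than $3^{2n-1}$. For $n=7$, shortening the extended ternary quadratic residue code $[24,12,9]$ gives a $[19,7,9]$-code \cite[Chapter 16]{MS}.

For $\ell=2$ and $n=1,\dots,7$, use codes with parameters
$$[2,1,2],\ [5,2,3],\ [7,3,4],\ [11,4,5],\ [14,5,6],\ [17,6,7],\ [19,7,8].$$
The first two are obvious and the third is a simplex code. The fourth comes from the simplex code $[15,4,8]$, by deleting three coordinates forming a projective line and one more coordinate. The fifth is the Reed--Muller code $[16,5,8]$ punctured twice. The last two are shortenings of the Golay codes $[23,12,7]$ and $[24,12,8]$ (see \cite{MS}).
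\end{proof}

\subsection{Avoiding a subscheme modulo all primes}

The next lemma is an elementary variant of Ekedahl's sieve \cite{E}.

\begin{lemma}\label{lem:sieve}
Let $W$ be a closed subscheme of $\A^M_\Z$ whose generic fiber $W_\Q$ is empty or of codimension at least two. Assume that for each prime $\ell$ some point of $\F_\ell^M$ lies outside $W$. Let $Q$ be a homogeneous integral polynomial vanishing on $W_\Q$, and let $q\in\Z^M$ satisfy $Q(q)\neq0$. Then there are $p\in\Z^M$ and arbitrarily large integers $t$ such that $p+tq$ lies outside $W$ modulo every prime.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the finite set of primes $\ell$ such that $\ell\leq\deg Q$, or $\ell$ divides $Q(q)$, or $Q$ does not vanish on the fiber of $W$ over $\ell$. By the Chinese remainder theorem, the vectors $p$ which lie outside $W$ modulo all primes of $\mathcal P$ include a coset of a sublattice of finite index. Such a coset is Zariski dense. The lines of direction $q$ which meet $W_{\overline\Q}$ are contained in a hypersurface. Hence we may choose $p$ in the coset so that the line $t\mapsto p+tq$ misses $W_{\overline\Q}$.

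This line then misses $W$ modulo all primes outside a finite set $\mathcal P'$. For $\ell\in\mathcal P'\setminus\mathcal P$, the polynomial $Q(p+tq)\in\F_\ell[t]$ has leading coefficient $Q(q)\neq0$ and degree less than $\ell$. So it does not vanish at some $t_\ell\in\F_\ell$. Take $t\equiv t_\ell$ modulo these primes, and $t\equiv0$ modulo those of $\mathcal P$.
\end{proof}

\section{Torific embeddings in bounded codimension}
\label{sec:upper}

In this section we prove the following theorem, in any characteristic. We choose first the orders of the new functions along $E$, then the functions themselves, and finally the fan.

\begin{theorem}\label{thm:constr}
Let $(\pi,x_1,\dots,x_e)$ be a colored prepared resolution of $X$, and let $r$ be $n$-admissible. Then there are $y_1,\dots,y_r\in\fm$ and a regular fan $\Sigma$ with support $\R_{\geq0}^{e+r}$ such that, for $u=(x_1,\dots,x_e,y_1,\dots,y_r)$:
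\begin{enumerate}
\item $\Sigma$ resolves $X$, and $X_\Sigma\to X$ is isomorphic to $\pi$;
\item $Z_\Sigma\to\A^{e+r}$ is an isomorphism outside the subspace $\{y_1=\dots=y_r=0\}$, and this subspace meets $X$ exactly along $B$.
\end{enumerate}
\end{theorem}

Together with Propositions \ref{prop:prep} and \ref{prop:kappa}, it gives our upper bound:

\begin{theorem}\label{thm:main}
Let $X$ be a singular germ of dimension $n$ and embedding dimension $e$. Assume that $\operatorname{char}\kk=0$ or that $n\leq3$. Then $X$ has a torific embedding in $\A^{e+\kappa(n)}$, where $\kappa(n)<7n/2$, and $\kappa(n)=2n-1$ if $n\leq7$. In characteristic zero, the toric modification may be chosen to be an isomorphism outside a coordinate subspace which meets $X$ exactly along $\Sing X$.
\end{theorem}

\subsection{The choice of the orders of vanishing}

Put $N=e+r$, and consider the set of labels
$$\Lambda=\cV\sqcup\{h_1,\dots,h_e\}\sqcup\{g_1,\dots,g_r\}.$$
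The labels $v$ and $h_i$ stand for $E_v$ and $H_i$. The label $g_j$ will stand for a divisor $G_j$ defined by $y_j$.

Let $a=(a_{vj})$ be an integral matrix indexed by $\cV\times\{1,\dots,r\}$, with rows $a_v\in\Z^r$. Put $A_j=\sum_va_{vj}E_v$ and $z_v=(z_{v1},\dots,z_{ve})$. Define vectors of $\Z^N=\Z^e\times\Z^r$ by
$$w_v=(z_v,a_v),\qquad w_{h_i}=(\varepsilon_i,0),\qquad w_{g_j}=(0,\varepsilon_j).$$
We say that $F\subset\Lambda$ is {\bf allowed} if $|F|\leq n$, if $F$ meets $\cV_0$, and if the $E_v$ with $v\in F$ have a common point. For any $F\subset\Lambda$ we write $I=F\cap\cV$ and $J=\{j: g_j\in F\}$.

Write $\fa\cO_Y=\cO_Y(-A)$. The divisor $A$ has support $E$ and $-A$ is $\pi$-ample. Hence the real matrices $a$ with positive entries, such that all the $-A_j$ are $\pi$-ample, form a non-empty open cone $\mathcal A$.

\begin{proposition}\label{prop:weights}
Every non-empty open subcone of $\mathcal A$ contains an integral matrix $a$ such that:
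\begin{enumerate}
\item[(a)] if $F$ is allowed, then $(w_\lambda)_{\lambda\in F}$ is part of a basis of $\Z^N$;
\item[(b)] if $F$ and $F'$ are allowed, then $(w_\lambda)_{\lambda\in F\cup F'}$ is linearly independent;
\item[(c)] each $\cO_Y(-A_j)$ is very ample over $X$, and its global sections belong to $\fa$.
\end{enumerate}
\end{proposition}

\begin{proof}
We will often use the projection $\Z^N\to\Z^r$. It shows that, over any field, $(w_\lambda)_{\lambda\in F}$ is independent as soon as the vectors $a_v$ and $\varepsilon_j$, for $v\in I$ and $j\in J$, are.

\step{Condition (b) holds outside a hypersurface.} Fix allowed sets $F,F'$. Assume first that $F\cup F'$ has at most $r$ labels of the form $v$ or $g_j$. Then a suitable maximal minor of the corresponding vectors $a_v,\varepsilon_j$ is a non-zero homogeneous polynomial in $a$.

Otherwise $r=2n-1$, and $F\cup F'$ consists of exactly $2n$ such labels. Consider the determinant of the corresponding vectors $(z_{v1},a_v)$ and $(0,\varepsilon_j)$ of $\Z^{2n}$. It is homogeneous in $a$. It is non-zero because $z_{v_01}\neq0$ for some $v_0\in F\cap\cV_0$: take $a_{v_0}=0$, and take for the other $a_v$ the basis vectors which are not yet used.

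Let $Q$ be the product of these polynomials over all pairs $F,F'$. Then (b) holds whenever $Q(a)\neq0$.

\step{The locus where (a) fails.} Let $W$ be the union, over the allowed sets $F$, of the subschemes of the space of matrices $a$ defined by the maximal minors of $(w_\lambda)_{\lambda\in F}$. Condition (a) means that $a$ lies outside $W$ modulo every prime. The polynomial $Q$ vanishes on $W_\Q$.

If $n=1$, the allowed sets are the $\{v\}$ with $v\in\cV_0$, and $W_\Q$ is empty since $z_v\neq0$. Assume that $n\geq2$. On the part of $W_\Q$ defined by $F$, the matrix $(a_{vj})_{v\in I,\,j\notin J}$ has rank less than $|I|$. So this part has codimension at least $r-|J|-|I|+1\geq r-n+1\geq2$.

Given a prime $\ell$, take $b_1,\dots,b_n$ as in Definition \ref{def:adm}, and put $a_v=b_c$ when $v$ has color $c$. The elements of $\cV$ in an allowed set have distinct colors. Therefore this matrix over $\F_\ell$ lies outside $W$.

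\step{Conclusion.} Choose an integral matrix $q$ in the given subcone, with $Q(q)\neq0$. Lemma \ref{lem:sieve} gives matrices $a=p+tq$ satisfying (a), with $t$ arbitrarily large. For large $t$, the matrix $a$ lies in the subcone, $Q(a)\neq0$, and the $-A_j$ are very ample. Finally, fix $s\geq1$ large enough that $H^0(Y,\cO_Y(-sA))=\fa^s$, which is possible by Serre's theorem. For large $t$ we have $A_j\geq sA$, and (c) follows.
\end{proof}

\subsection{The choice of the functions}

Fix a matrix $a$ as in Proposition \ref{prop:weights}. For each $j$, choose a finite dimensional $\kk$-subspace $\Gamma_j\subset\fa$ which generates the $R$-module $H^0(Y,\cO_Y(-A_j))$. It embeds $\pi^{-1}(O)$ in a projective space.

For $y_j\in\Gamma_j$, write $\dv(y_j)=A_j+G_j$. Denote by $D_\lambda$ the divisor with label $\lambda$, and put $D=\sum_\lambda D_\lambda$. For a closed point $p\in Y$, let $F(p)$ be the set of labels $\lambda$ such that $p\in D_\lambda$.

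\begin{proposition}\label{prop:general}
For general $(y_1,\dots,y_r)\in\prod_j\Gamma_j$, the divisors $G_j$ are regular, $D$ is snc and every $F(p)$ is allowed. Moreover, let $F$ be allowed and put $D_F^\circ=\{p: F(p)=F\}$. Then the monomials $u^m$, with $m$ orthogonal to all the $w_\lambda$ for $\lambda\in F$, are units along $D_F^\circ$ and separate its points and its tangent vectors.
\end{proposition}

\begin{proof}
Partition $\pi^{-1}(O)$ according to the set of divisors $E_v,H_i$ which pass through a point. The pieces are finitely many smooth quasi-projective $\kk$-varieties. Bertini's theorem for hyperplane sections, which is valid in any characteristic, shows that the $G_j$ are regular and that $D$ is snc. Every closed point lies on some $E_v$ with $v\in\cV_0$, so $F(p)$ is allowed.

Let $t_\lambda$ be a local equation of $D_\lambda$ at $p$. By the definition of the vectors $w_\lambda$, for every $m\in\Z^N$:
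\begin{equation}\label{eq:mono}
u^m=(\text{unit})\cdot\prod_{\lambda\in F(p)}t_\lambda^{\langle m,w_\lambda\rangle}.
\end{equation}
Hence the monomials in the statement are units along $D_F^\circ$.

Fix $F$, and let $C$ be the piece defined by its labels $v$ and $h_i$. It contains $D_F^\circ$ and does not depend on $y$. We have $|I|\geq1$ and $\dim C\leq n-|I|$. Near a point of $C$ write $y_j=s_j\prod_{v\in I}t_v^{a_{vj}}$, so that $s_j$ is a local equation of $G_j$.

\step{Separation of points.} Since $F$ has at most $n-1<e$ labels $h_i$, we may fix $i$ with $h_i\notin F$. Let $M$ be the lattice of exponents which involve only $x_i$ and the $y_j$ with $j\notin J$, and which are orthogonal to the $w_v$ with $v\in I$. Its rank is at least $r+1-|I|-|J|$. As $z_{vi}\neq0$ for some $v\in I$, an element of $M$ is determined by its exponents in the $y_j$.

Fix distinct points $p,p'\in C$. Each linear map $y_j\mapsto(s_j(p),s_j(p'))$ is onto $\kk^2$. Assume that $p$ and $p'$ belong to $D_F^\circ$ and are not separated. Then $s_j(p)=s_j(p')=0$ for $j\in J$. In addition, the equalities $u^m(p)=u^m(p')$ for $m\in M$ force the point $(s_j(p)/s_j(p'))_{j\notin J}$ to lie in a fixed translate of a subgroup of the torus, of codimension $\operatorname{rk}M$. So the tuples $y$ for which this happens have codimension at least
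$$2|J|+(r+1-|I|-|J|)\geq 2n-|I|>2(n-|I|)\geq\dim(C\times C).$$
Therefore it happens for no pair $(p,p')$ when $y$ is general.

\step{Separation of tangent vectors.} Fix $p\in C$ and a non-zero vector $\theta\in T_pC$. Each linear map $y_j\mapsto(s_j(p),\theta s_j)$ is onto $\kk^2$. Assume that $p\in D_F^\circ$, that $\theta$ is tangent to $D_F^\circ$, and that $\theta$ annihilates all our monomials. Then $s_j(p)=\theta s_j=0$ for $j\in J$, and
$$\sum_{j\notin J}m_j\,\frac{\theta s_j}{s_j(p)}=0$$
for all integral vectors $(m_j)_{j\notin J}$ orthogonal to the $a_v$ with $v\in I$. These vectors form a saturated sublattice of rank at least $r-|I|-|J|$. So they impose that many independent conditions, in any characteristic. The total codimension is at least
$$2|J|+(r-|I|-|J|)\geq2n-1-|I|>2(n-|I|)-1\geq\dim\mathbb P(TC),$$
and we conclude as before.
\end{proof}

\subsection{The choice of the fan}

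\begin{proof}[Proof of Theorem \ref{thm:constr}]
Take $y$ as in Proposition \ref{prop:general}. Denote by $\sigma_F$ the cone spanned by $(w_\lambda)_{\lambda\in F}$.

\step{The fan.} By (a) and (b), the cones $\sigma_{F(p)}$ and their faces form a regular fan $\Delta$ contained in $\sigma_0$, and distinct sets $F(p)$ give distinct cones.

Let $\Delta_0$ be the fan of the faces of $\sigma_0$ which do not contain all the $w_{g_j}$. As all the $a_{vj}$ are positive, no $w_v$ lies in a cone $\tau\in\Delta_0$. Since $\tau$ is a face of $\sigma_0$, its intersection with a cone of $\Delta$ is spanned by the generators of that cone which lie in $\tau$. These are vectors of the canonical basis, so the intersection is a face of both cones. Hence $\Delta\cup\Delta_0$ is a regular fan. By Lemma \ref{lem:fan}, it is a subfan of a regular fan $\Sigma$ with support $\sigma_0$.

\step{Proof of point (2).} Since $\Sigma\supset\Delta_0$, the toric modification is an isomorphism outside $\{y=0\}$. The $y_j$ belong to $\fa$, so they vanish on $B$. They have no other common zero. Indeed, a closed point $p$ of $G_1\cap\dots\cap G_r$ would satisfy $|F(p)|\geq r+1>n$.

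\step{Proof of point (1).} By \eqref{eq:mono}, the map $u$ from $Y\setminus D$ to the torus extends near each closed point $p$ to a morphism into the affine chart of $\sigma_{F(p)}$. It sends $p$ into the orbit of this cone. We get a proper morphism
$$\iota:Y\longrightarrow Z_\Sigma\times_{\A^N}X.$$
By (a) and \eqref{eq:mono}, the equations of the invariant prime divisors through $\iota(p)$ pull back to the $t_\lambda$ for $\lambda\in F(p)$, up to units.

Closed points with different sets $F(p)$ are sent to different orbits. The characters of the orbit of $\sigma_F$ restrict on $D_F^\circ$ to the monomials of Proposition \ref{prop:general}. Therefore $\iota$ is injective on closed points. It is also surjective on their cotangent spaces, because the $t_\lambda$ span the conormal space of $D_F^\circ$ and the monomials span its cotangent space. Being proper, $\iota$ is then finite, and it is a closed embedding by Nakayama's lemma.

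The dense open set $Y\setminus D$ is mapped isomorphically onto $X^\circ$ by $\pi$. So $\iota(Y)=X_\Sigma$. As $D$ is snc, $\Sigma$ resolves $X$.
\end{proof}

\section{Singularities which need $2n-1$ new functions}
\label{sec:lower}

In this section $\kk$ has characteristic zero. We describe an obstruction to the existence of small torific embeddings, then we construct singularities which carry it.

\begin{theorem}\label{thm:lower}
For all $e>n\geq1$, there is an isolated complete intersection singularity of dimension $n$ and embedding dimension $e$, defined by polynomials, all of whose torific embeddings in $\A^N$ satisfy $N\geq e+2n-1$. This holds for its algebraic local ring as well as for its completion and, over $\C$, for its analytic local ring.
\end{theorem}

Put $d=n-1$. Fix a smooth projective curve $C$ of genus two, and let $K$ be the function field of $C^d$. For $d=0$, this means that $K=\kk$.

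\subsection{An obstruction carried by one valuation}

\begin{proposition}\label{prop:obstr}
Let $X$ be a germ of dimension $n$, and let $\varphi:R\to K[[t]]$ be a local homomorphism of $\kk$-algebras. Assume that:
\begin{enumerate}
\item the valuation $\nu=\ord_t\circ\,\varphi$ of the fraction field of $R/\ker\varphi$ has value group $\Z$ and residue field $K$;
\item for every $x\in\fm\setminus\fm^2$, the series $\varphi(x)$ has even order and its leading coefficient belongs to $\kk^*$.
\end{enumerate}
Then every torific embedding of $X$ in $\A^N$ satisfies $N\geq e+2n-1$.
\end{proposition}

\begin{proof}
Let $u$ be a torific embedding and $\Sigma$ a fan which resolves $X$. Put $Y=X_\Sigma$. After reordering, $u=(x_1,\dots,x_e,y_1,\dots,y_r)$, where the $x_i$ generate $\fm$ minimally. We want to prove that $r\geq2d+1$.

\step{The valuation $\nu$ is defined by a divisor of $Y$.} As $K$ has transcendence degree $n-1$, Abhyankar's inequality shows that $\ker\varphi$ is a minimal prime and that $\nu$ is divisorial. A divisorial valuation whose center on a regular scheme has codimension at least two has a ruled residue field \cite[Proposition 3]{A}. But $C^d$ carries a non-zero regular $d$-form, so it is not ruled. Hence the center of $\nu$ on $Y$ is a prime divisor $P$. It lies over $O$ and is birational to $C^d$.

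Since $x_1$ vanishes on $P$, this divisor is a component of the trace on $Y$ of an invariant prime divisor $Z_w$ of $Z_\Sigma$. By transversality, $P$ is smooth and proper, and the other invariant divisors cut out an snc divisor $\partial P$ on it. For the same reason, the primitive vector defining $Z_w$ is $w=(\nu(u_1),\dots,\nu(u_N))$.

By (2), the integers $w_1,\dots,w_e$ are even. As $w$ is primitive, we have $r\geq1$, and the point
$$\zeta=\bigl((-1)^{w_{e+1}},\dots,(-1)^{w_{e+r}}\bigr)$$
of the torus $T=(\kk^*)^r$ is different from $1$. This settles the case $n=1$. Assume from now on that $d\geq1$.

\step{An embedding of $P$ in a toric variety of dimension $r$.} The open orbit $O_w$ of $Z_w$ is the quotient of $(\kk^*)^N$ by the one-parameter subgroup $w$. Let $c_i\in\kk^*$ and $\eta_j\in K^*$ be the leading coefficients of $\varphi(x_i)$ and $\varphi(y_j)$.

Define $\gamma:T\to O_w$ by sending $y$ to the class of $(c,y)$. It is a translate of a homomorphism $\gamma_0$. We have $\gamma_0(\zeta)=1$, because $(1,\zeta)$ is the value at $-1$ of the one-parameter subgroup $w$. As $w_1\neq0$, the induced map $\gamma_*:\Z^r\to\Z^N/\Z w$ is injective.

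For $m$ orthogonal to $w$, the restriction of $u^m$ to $P$ is the leading coefficient of $\varphi(u^m)$. Taking $u^m=y_j^{w_1}/x_1^{w_{e+j}}$, we see that $\eta_j$ is a unit on $P\setminus\partial P$. We see also that the composition of $\eta=(\eta_j):P\setminus\partial P\to T$ with $\gamma$ is the inclusion of $P\setminus\partial P$ in $O_w$.

To each component of $\partial P$, associate the vector of the orders of the $\eta_j$ along it. By transversality, $\gamma_*$ sends this vector to the primitive generator of the corresponding ray in the fan of $Z_w$. Hence the cones of that fan whose orbits meet $P$ are the images of the cones of a fan $\Theta$ in $\R^r$, generated by these vectors. The generators of each cone of $\Theta$ are sent to part of a basis, so $\Theta$ is regular.

The maps $\gamma$ and $\eta$ extend to morphisms $Z_\Theta\to Z_w$ and $P\to Z_\Theta$, whose composition is the inclusion. Therefore $P$ is embedded in $Z_\Theta$. It is transversal to the orbits, and it meets the toric boundary along $\partial P$.

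\step{The subvarieties $P$ and $\zeta P$ of $Z_\Theta$ are disjoint.} Assume that $p=\zeta p'$ with $p,p'\in P$. Applying $\gamma$, we get $p=p'$. So $\zeta$ belongs to the stabilizer of $p$, which is the subtorus spanned by a cone of $\Theta$. The generators of this cone are sent by $\gamma_*$ to part of a basis, hence $\gamma_0$ is injective on the subtorus. This contradicts the relations $\gamma_0(\zeta)=1$ and $\zeta\neq1$.

\step{A positive Chern number.} The logarithmic tangent bundle of $Z_\Theta$ is trivial. By transversality, the normal bundle $\mathcal N$ of $P$ fits into an exact sequence of vector bundles
$$0\longrightarrow T_P(-\log\partial P)\longrightarrow\cO_P^{\,r}\longrightarrow\mathcal N\longrightarrow0.$$
So $c_d(\mathcal N)$ is the $d$-th Segre class of $T_P(-\log\partial P)$. Its degree is the top self-intersection number of $\cO(1)$ on the bundle of lines of $T_P(-\log\partial P)$, which has dimension $2d-1$ (see \cite[Chapter 3]{F}).

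By the exact sequence, $\cO(1)$ is generated by its sections. Symmetric differentials being birational invariants of smooth proper varieties, the space of sections of $\cO(k)$ contains
$$H^0(P,\Sym^k\Omega^1_P)=H^0(C^d,\Sym^k\Omega^1_{C^d})=\bigoplus_{k_1+\dots+k_d=k}\ \bigotimes_{i=1}^dH^0(C,\omega_C^{k_i}).$$
As $h^0(C,\omega_C^{k_i})\geq k_i$, this space has dimension at least $\binom{k+d-1}{2d-1}$. Hence $\cO(1)$ is big, and $\deg c_d(\mathcal N)>0$.

\step{Conclusion.} It follows that the rank $r-d$ of $\mathcal N$ is at least $d$. Assume that $r=2d$, and embed $Z_\Theta$ in a complete smooth toric variety by Lemma \ref{lem:fan}. There, the self-intersection number of $P$ is $\deg c_d(\mathcal N)>0$. But $P$ is rationally equivalent to $\zeta P$, which is disjoint from it. This contradiction shows that $r\geq2d+1$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
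We construct a germ and a homomorphism $\varphi$ as in Proposition \ref{prop:obstr}.

\step{A parametrization.} Put $k_i=2(e+i-1)$ for $1\leq i\leq e$. These integers are even, increasing and less than $2k_1=4e$. Let $\theta_1,\dots,\theta_d$ be a transcendence basis of $K$ over $\kk$, and choose $\theta_0$ such that $K=\kk(\theta_0,\dots,\theta_d)$. As $e\geq d+2$, we may define $\psi_1,\dots,\psi_e\in K[t]$ by
$$\psi_2=t^{k_2}(1+\alpha t+\beta\theta_0t),\qquad\psi_{i+2}=t^{k_{i+2}}(1+\theta_it)\quad(1\leq i\leq d),$$
and by $\psi_i=t^{k_i}$ for the other indices. Here $\alpha,\beta\in\kk$ are general.

The field $K(t)$ is finite over $\kk(\psi_1,\psi_3,\dots,\psi_{d+2})$. It is generated over this subfield by $t^{k_2}$, $t^{k_2+1}$ and $\theta_0t^{k_2+1}$. By the primitive element theorem, it is generated by their general combination $\psi_2$. Hence $\kk(\psi_1,\dots,\psi_e)=K(t)$.

We record the following fact. Assume that $\psi'\equiv\psi$ modulo $t^{4e}$, and that $f\in\kk[[X_1,\dots,X_e]]$ has order one. Then
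\begin{equation}\label{eq:lead}
f(\psi')=c\,t^{k_i}+\text{terms of higher order},\qquad c\in\kk^*,
\end{equation}
where $X_i$ is the first variable occurring in the linear part of $f$.

\step{The equations.} The polynomials which vanish at $\psi$ form a prime ideal of height $e-n$. By \eqref{eq:lead}, it is contained in $(X_1,\dots,X_e)^2$. Choose $f_1,\dots,f_{e-n}$ in this ideal so that some maximal minor of their Jacobian matrix is non-zero at $\psi$. Let $h$ be the order in $t$ of this minor.

Add to each $f_i$ a general form of large degree $M$, and call the result $f_i'$. The forms of degree $M$ have no common zero outside the origin. By Bertini's theorem, the $f_i'$ define a scheme which is smooth of dimension $n$ outside the origin. Its germ $X$ at the origin is therefore an isolated complete intersection singularity of dimension $n$. Its embedding dimension is $e$.

\step{The homomorphism $\varphi$.} We have $f_i'(\psi)\equiv0$ modulo $t^M$, and for large $M$ the corresponding minor still has order $h$. Hensel's lemma gives $\psi'\in K[[t]]^e$ such that $f_i'(\psi')=0$ for all $i$, and $\psi'\equiv\psi$ modulo $t^{M-h}$. Substituting $\psi'$ defines $\varphi$ on the complete local ring of $X$, and on its algebraic and analytic subrings.

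For large $M$, hypothesis (2) follows from \eqref{eq:lead}. Write $t,\theta_0,\dots,\theta_d$ as quotients of polynomials in $\psi$. For large $M$, these finitely many polynomials have the same leading terms at $\psi'$ as at $\psi$. So $\nu$ takes the value $1$ and its residue field contains all the $\theta_i$. This is hypothesis (1).
\end{proof}

\begin{corollary}
In characteristic zero, let $1\leq n\leq7$ and $e>n$. The least $N$ such that every germ of dimension $n$ and embedding dimension $e$ has a torific embedding in $\A^N$ is $e+2n-1$. For isolated hypersurface singularities, it is $3n$.
\end{corollary}

\section{Valuative consequences}
\label{sec:val}

In this section we interpret the fan $\Delta$ of Section \ref{sec:upper} in terms of valuations, then we specialize to the singularities of \cite{GGP}.

\subsection{The fan as a set of valuation vectors}

The following remark identifies $\Delta$ as a local tropicalization in the sense of \cite{PS}.

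\begin{remark}\label{rem:trop}
Let $\nu$ be a real valuation of an irreducible component of $X$, centered at $O$. Let $F$ be the set of labels of the divisors which contain its center on $Y$. Then $F$ meets $\cV_0$, and \eqref{eq:mono} gives
$$(\nu(u_1),\dots,\nu(u_N))=\sum_{\lambda\in F}\nu(t_\lambda)\,w_\lambda.$$
Conversely, monomial valuations realize all positive values of the $\nu(t_\lambda)$. So these vectors fill the relative interiors of the cones $\sigma_F\in\Delta$ such that $F$ meets $\cV_0$. By (b), the cone over the nerve of the family $(E_v)_{v\in\cV}$ is embedded in $\R^N$ as a subfan of $\Delta$.
\end{remark}

\subsection{The case of arborescent singularities}

Let $S$ be a normal complex surface singularity of embedding dimension $e$. A resolution is {\bf good} if its exceptional divisor is snc, and $S$ is {\bf arborescent} if the dual graphs of its good resolutions are trees. Fix a good resolution $\pi$ on which the maximal ideal is invertible, and let $\Gamma$ be its dual graph.

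\begin{corollary}\label{cor:arb}
Assume that $S$ is arborescent. Let $\mathcal F$ be a finite set of branches on $S$, such that $\pi$ is an embedded resolution of their sum. Then there is a torific embedding $u$ of $S$ in $\C^{e+3}$ for which:
\begin{enumerate}
\item $\pi$ is induced by a toric modification, whose boundary is transversal to the strict transforms of the branches of $\mathcal F$;
\item the vectors $w_v=(\ord_{E_v}u_i)_i$ define an embedding of the cone over $\Gamma$ in $\R^{e+3}$.
\end{enumerate}
In particular, every composition of point blow-ups over the origin of $\C^2$ is induced by a toric modification of $\C^5$.
\end{corollary}

\begin{proof}
The intersection form being negative definite, $\pi$ is the blow-up of an $\fm$-primary ideal. General generators $x_i$ of $\fm$ make it a prepared resolution, as in Proposition \ref{prop:prep}. A tree can be colored with two colors, so Theorem \ref{thm:constr} applies with $r=\kappa(2)=3$. The general divisors $H_i$ and $G_j$ avoid the finitely many points where the strict transforms of the branches meet $E$. This gives (1), and (2) follows from Remark \ref{rem:trop}.
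\end{proof}

Let now $L$ be a branch for which $\pi$ is an embedded resolution, and let $E_l$ be the component met by its strict transform. Root $\Gamma$ at $l$. Denote by $\preceq$ the associated partial order and by $\wedge$ the infimum. Let $(\check E_v)$ be the basis dual to $(E_v)$ for the intersection form, and put
$$\langle v,v'\rangle=-\check E_v\cdot\check E_{v'}>0,\qquad\ord_v^L=\frac{\ord_{E_v}}{\langle v,l\rangle}.$$
It is proved in \cite[Section 5.2]{GGP} that $v\preceq v'$ if and only if $\ord_v^L(f)\leq\ord_{v'}^L(f)$ for \emph{all} functions $f$. Two coordinates are enough:

\begin{corollary}\label{cor:order}
The embedding of Corollary \ref{cor:arb} may be chosen so that $v\preceq v'$ if and only if $\ord_v^L(y_j)\leq\ord_{v'}^L(y_j)$ for $j=1$ and $j=2$.
\end{corollary}

\begin{proof}
Put $\rho(v)=\langle v,v\rangle/\langle v,l\rangle^2$. By \cite[Sections 4.1 and 4.2]{GGP}, the function $\rho$ is strictly increasing for $\preceq$, and
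$$\langle v,s\rangle=\langle v,l\rangle\,\langle s,l\rangle\,\rho(v\wedge s)\quad\text{for all }v,s\in\cV.$$
The divisor $-A_j$ is ample exactly when $A_j=-\sum_sc_{sj}\langle s,l\rangle^{-1}\check E_s$ with all $c_{sj}>0$. In this case:
$$\ord_v^L(y_j)=\sum_{s\in\cV}c_{sj}\,\rho(v\wedge s).$$
This expression is strictly increasing in $v$, which settles the case of comparable vertices.

Choose an ordering of the direct successors of each vertex. Enumerate $\cV$ by depth-first search, once with these orderings ($j=1$) and once with the opposite ones ($j=2$). Let $c_{sj}$ decrease rapidly along the $j$-th enumeration. Then $\ord_v^L(y_j)-\ord_{v'}^L(y_j)$ has the sign of $\rho(v\wedge s)-\rho(v'\wedge s)$, for the first $s$ such that $v\wedge s\neq v'\wedge s$.

Assume that $v$ and $v'$ are incomparable. The vertices $s$ with $v\wedge s\neq v'\wedge s$ form the two subtrees above $v\wedge v'$ which contain $v$ and $v'$. The sign is positive on the first one and negative on the second one. The two enumerations visit these subtrees in opposite orders, so the signs for $j=1$ and $j=2$ are opposite.

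These finitely many strict inequalities define a non-empty open subcone of $\mathcal A$. Proposition \ref{prop:weights} allows us to choose $a$ in it.
\end{proof}

\section{Perspectives in higher dimensions}
\label{sec:open}

In this section we explain why our method does not reach $2n-1$ in all dimensions, and we state the questions which remain.

\subsection{The role of the codes}

Assume that $n$ components $E_v$ of $\pi^{-1}(O)$ meet at a point, and that all their multiplicities $z_{vi}$ are even. As the $G_j$ are ample, any $s\geq1$ of these components and any $n-s$ of the $G_j$ have a common point. The regularity of the fan then forces the existence of a binary $[n+r,n,n+1]$-code. By the Elias bound \cite[Chapter 17]{MS}, there is none when $r=2n-1$ and $n$ is large. So a proof of the bound $e+2n-1$ in all dimensions could not use only general very ample divisors in this way.

\subsection{Some open problems}

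\begin{enumerate}
\item[1.] \emph{Determine the optimal bound for $n\geq8$. Is it still $e+2n-1$, or does the obstruction coming from binary codes apply to all torific embeddings?}
\item[2.] \emph{Compute the least dimension of a torific embedding of a given normal surface singularity. It is one of $e$, $e+1$, $e+2$, $e+3$.}
\item[3.] \emph{Construct torific embeddings of bounded codimension without starting from a resolution (compare with \cite{T23}).}
\end{enumerate}

\end{document}
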